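\documentclass[11pt,letterpaper]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=0.9in]{geometry}
\DeclareMathOperator*{\argmin}{argmin}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\ER}{\exists\mathbb{R}}
\newcommand{\ST}{\Sigma_2^p}
\newcommand{\OBLP}{\textup{[\textbf{OBLP}]}}
\newcommand{\PBLP}{\textup{[\textbf{PBLP}]}}
\newcommand{\OBQP}{\textup{[\textbf{OBQP}]}}
\newcommand{\PBQP}{\textup{[\textbf{PBQP}]}}

\begin{document}
\begin{frontmatter}
\title{Sharp Thresholds and Exact Complexity of Bilevel Linear\\ and Quadratic Programs in Fixed Dimensions}
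\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine how small the follower's problem must be for a continuous bilevel linear or quadratic program to be tractable, and how hard the program is beyond that point. The results sharpen all three hardness theorems of Ketkov and Prokopyev. First, pessimistic bilevel linear programs are polynomially solvable with one follower variable and strongly $\NP$-complete with \textit{two}. Second, with a strictly convex quadratic follower objective, a \textit{single} follower constraint makes both the optimistic and the pessimistic problem strongly $\NP$-complete. This settles the open entry of their classification. Third, a nonconvex follower objective leads to three different classes. The problem is $\NP$-complete when both follower dimensions are fixed and at least two, $\ER$-complete when only the number of variables is fixed and at least three, and $\ST$-complete when only the number of constraints is fixed. These statements concern a linear leader objective, for which one case remains without matching bounds. For general quadratic leader objectives, the bounds match in every case.
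\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}
Bounding the dimension of a hard optimization problem often makes it tractable; integer linear programming is the best-known example~\cite{Lenstra}. When it does not, two questions remain: at which dimension hardness begins, and which complexity class describes it.

We consider these questions for \textit{bilevel optimization}, in which a \textit{leader} chooses a decision and a \textit{follower} responds by solving a problem that depends on it. If the response is not unique, the \textit{optimistic} model lets the leader select it, while the \textit{pessimistic} model protects the leader against all optimal responses. Leader constraints that involve the response are called \textit{coupling constraints}. Throughout, $n_f$ and $m_f$ are the numbers of follower variables and constraints. Follower variables are nonnegative, and these sign constraints are not counted in~$m_f$.

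\subsection{Bilevel Linear Programs}
Bilevel linear programs (BLPs) are strongly $\NP$-hard~\cite{Hansen} and belong to $\NP$~\cite{Buchheim}. They stay $\NP$-hard with one leader variable~\cite{Sugishita}. Restricting the follower is more effective. Optimistic BLPs are polynomially solvable for fixed $n_f$~\cite{Deng}, and Ketkov and Prokopyev~\cite{KP} prove polynomial solvability of both versions for fixed $m_f$. Buchheim and Duer~\cite{BD} refine these results in terms of parameterized complexity.

The central negative result of~\cite{KP}, Theorem~3 there, is that pessimistic BLPs with fixed $n_f$ are strongly $\NP$-complete. Its proof uses three free follower variables, which are split into six nonnegative ones. We locate the transition exactly:
\begin{itemize}
\item With $n_f=1$, pessimistic BLPs are polynomially solvable for any number of coupling constraints (Theorem~\ref{t:one}).
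\item With $n_f=2$, they are strongly $\NP$-complete (Theorem~\ref{t:two}).
\end{itemize}

\subsection{Bilevel Quadratic Programs}
In a bilevel quadratic program (BQP), the objectives may be quadratic and the constraints remain linear. Three results are proved in~\cite[Theorems 4--6]{KP}. The optimistic problem with convex objectives and fixed $n_f$ is polynomially solvable. The pessimistic problem with a convex follower objective and $m_f=5$ is $\NP$-hard. The optimistic problem with a nonconvex follower objective, a coupling constraint, and $(n_f,m_f)=(4,7)$ is $\NP$-hard. That paper leaves open the optimistic convex case with fixed $m_f$, and it asks for the exact complexity of the hard cases.

\begin{table}[ht]
\centering\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{@{}lllllll@{}}
\toprule
& & \multicolumn{2}{l}{Linear follower} & \multicolumn{2}{l}{Convex follower} & Nonconvex follower\\
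$n_f$ & $m_f$ & Opt. & Pess. & Opt. & Pess. & Opt.\ and pess.\\
\midrule
$1$ & input & P & \textbf{P} (\ref{t:one}) & P & \textbf{P} (\ref{t:one}) & \textbf{P} (\ref{t:one})\\
fixed & $1$ & P & P & P & \textbf{P} (\ref{t:poly}) & \textbf{P} (\ref{t:poly})\\
fixed, $\ge2$ & fixed, $\ge2$ & P & P & P & \textbf{P} (\ref{t:poly}) & \textbf{NP-c} (\ref{t:twotwo})\\
$2$ & input & P & \textbf{NP-c} (\ref{t:two}) & P & \textbf{NP-c} (\ref{t:two}, \ref{t:np}) & \textbf{NP-hard, in} {\boldmath$\ER$} (\ref{t:twotwo}, \ref{t:upper})\\
fixed, $\ge3$ & input & P & NP-c (\ref{t:two}) & P & \textbf{NP-c} (\ref{t:two}, \ref{t:np}) & {\boldmath$\ER$}\textbf{-c} (\ref{t:er})\\
input & fixed, $\ge1$ & P & P & \textbf{NP-c} (\ref{t:convex}) & \textbf{NP-c} (\ref{t:convex}) & {\boldmath$\ST$}\textbf{-c} (\ref{t:sigma})\\
\bottomrule
\end{tabular}
\caption{Complexity with a linear leader objective. Here ``-c'' means complete, and the numbers refer to our theorems. Bold entries are established in this paper. The others are in~\cite{Deng,KP}, where the pessimistic linear entry in the fifth row is proved with $n_f=6$.}
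\label{tab:main}
\end{table}

Table~\ref{tab:main} shows our answers. In it, $\ST$ is the second level of the polynomial hierarchy, and $\ER$ consists of the problems that reduce in polynomial time to the existential theory of the reals. Both classes contain $\NP$ and are believed to be larger. Our contributions for BQPs are the following:
\begin{itemize}
\item With a strictly convex follower objective, both versions are strongly $\NP$-complete already for $m_f=1$ and one leader variable.
\item With a nonconvex follower objective and both dimensions fixed, both versions are polynomially solvable if $\min\{n_f,m_f\}=1$, and strongly $\NP$-complete otherwise.
\item With a nonconvex follower objective and only one dimension fixed, both versions are $\ST$-complete for every $m_f\ge1$ and $\ER$-complete for every $n_f\ge3$.
\item With an arbitrary quadratic leader objective, every case with a fixed follower dimension is complete for $\NP$, $\ER$, or $\ST$ (Theorem~\ref{t:quad}).
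\end{itemize}
None of these reductions uses coupling constraints. The last entry in the fourth row of Table~\ref{tab:main} is the only one whose bounds do not match.

Two further lines of work are close to ours. Bolte et al.~\cite{Bolte} prove $\ST$-hardness for polynomial objectives of degree five and a box of unbounded dimension. Sharma~\cite{Sharma} uses the exponentially long Lasso paths of Mairal and Yu~\cite{MY} to study the hardness of tuning one regularization parameter against a validation loss. That problem is a relative of the convex case with $m_f=1$. Our result for this case has a linear leader objective, a positive definite follower Hessian, and polynomially bounded data. Techniques that we borrow are credited where they appear.

Section~\ref{sec:blp} defines the problems and treats BLPs. Section~\ref{sec:bqp} treats BQPs, with algorithms and upper bounds first and hardness results afterwards. Section~\ref{sec:end} discusses the remaining case.

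\textbf{Notation.} Boldface letters denote vectors and matrices, $\mathbf 1$ is the all-ones vector, and $\|\cdot\|$ is the Euclidean norm. For a set $S$ of row indices, $\bH_S$ and $\br_S$ are the corresponding parts of a matrix $\bH$ and a vector $\br$. Quadratic functions may have linear and constant terms. All data are rational.

\section{Complexity of Bilevel Linear Programs}\label{sec:blp}
\subsection{Problem Definition}
We use the model of~\cite{KP}. The leader chooses $\bx$ from a polyhedron $\tilde X\subseteq\mathbb R^{n_l}_+$. The follower's feasible set and reaction set are
\[
Y(\bx):=\{\by\in\mathbb R_+^{n_f}:\mathbf A_f\bx+\mathbf G_f\by\le\mathbf h_f\},\qquad
R(\bx):=\argmin_{\by\in Y(\bx)}z_f(\by),
\]
where $z_f(\by)=\frac12\by^\top\mathbf Q_f\by+\mathbf d_f^\top\by$ and $\mathbf Q_f$ is symmetric. The leader's objective is $z_l(\bx,\by)=\ell_1(\bx)+\ell_2(\by)$, with $\ell_1$ and $\ell_2$ quadratic. Given a threshold $\alpha$, we call $(\bx,\by)$ \textit{acceptable} if
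\begin{equation}\label{e:acc}
\bx\in\tilde X,\qquad \mathbf a_j^\top\bx+\mathbf g_j^\top\by\le h_j\quad\forall j\in J,\qquad z_l(\bx,\by)\le\alpha,
\end{equation}
where $J$ indexes the coupling constraints. The optimistic and pessimistic decision problems are:
\begin{itemize}
\item[] \OBQP: Is there $\bx\in\tilde X$ such that $(\bx,\by)$ is acceptable for \textit{some} $\by\in R(\bx)$?
\item[] \PBQP: Is there $\bx\in\tilde X$ such that $(\bx,\by)$ is acceptable for \textit{every} $\by\in R(\bx)$?
\end{itemize}
When both objectives are linear, we write \OBLP{} and \PBLP. As in~\cite{KP}, all statements concern instances that are promised to satisfy:
\begin{itemize}
\item[\textbf{A1.}] The set $\tilde X$ and all sets $Y(\bx)$ with $\bx\in\tilde X$ are nonempty and bounded.
\end{itemize}
Fixing a dimension at $k$ means that it is at most $k$. Hardness is \textit{strong} if it holds for integer data of polynomially bounded magnitude. In the reductions behind our theorems, the coefficients are polynomially bounded and have a polynomially bounded common denominator, so clearing denominators gives such data.

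We use without further mention that systems of weak and strict linear inequalities can be solved in polynomial time, by maximizing a common slack in the strict ones.

\subsection{Polynomial-Time Solvability}
The argument for one follower variable does not need a linear follower objective, so we state it in general.

\begin{theorem}\label{t:one}
If $n_f=1$ and $z_l$ is linear, then \OBQP{} and \PBQP{} are polynomially solvable. In particular, so is \PBLP{} with $n_f=1$.
\end{theorem}
\begin{proof}
Follower constraints that do not involve $y$ hold on $\tilde X$ by \textbf{A1}. Every other one, including $y\ge0$, is a lower or an upper bound on $y$ that is affine in $\bx$. For each lower bound $l$ and upper bound $u$, consider the part of $\tilde X$ on which $l$ is the largest lower bound and $u$ is the smallest upper bound. These $O(m_f^2)$ polytopes cover $\tilde X$, and on each of them $Y(\bx)=[l(\bx),u(\bx)]$.

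Write $z_f(y)=\frac12qy^2+dy$. If $q>0$, the unique response is $l$, $u$, or $-d/q$, according to the signs of $l+d/q$ and $u+d/q$. If $q\le0$, then $z_f$ is concave and
\[
z_f(u)-z_f(l)=(u-l)\mu,\qquad \mu:=\tfrac12q(l+u)+d.
\]
Hence $R(\bx)=\{l\}$ if $\mu>0$ and $R(\bx)=\{u\}$ if $\mu<0$. If $\mu=0$, then $R(\bx)=\{l,u\}$ for $q<0$ and $R(\bx)=[l,u]$ for $q=0$.

We obtain $O(m_f^2)$ regions, each defined by weak and strict linear inequalities. On each, $R(\bx)$ is one point, two points, or a segment, with endpoints affine in $\bx$. For \PBQP, we impose \eqref{e:acc} at all endpoints. For \OBQP, we impose it at one of them, or at a variable point of the segment. All resulting systems are linear.
\end{proof}

\subsection{\textit{NP}-Hardness Result}
Like~\cite{KP}, we let one coupling constraint express $\min\{x_k,1-x_k\}\le0$. Tangents to a parabola take the place of the moment system used there, and this puts the construction in the plane.

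\begin{theorem}\label{t:two}
The problem \PBLP{} with $n_f=2$ is strongly $\NP$-complete, even when $z_f=0$.
\end{theorem}
\begin{proof}
Membership in $\NP$ is known~\cite{Buchheim,KP}; see also Theorem~\ref{t:np}. We reduce from the independent set problem~\cite{GJ} for a graph on $\{1,\dots,n\}$. Let $\tilde X$ consist of all $\bx\in[0,1]^n$ with $x_i+x_j\le1$ for every edge $ij$, and let $z_l=-\mathbf 1^\top\bx$. Define $Y(\bx)\subseteq\mathbb R^2_+$ by $y_2\le n^2$ and
\[
2ky_1-y_2\le k^2+x_k,\qquad 2ky_1-y_2\le k^2+1-x_k,\qquad k=1,\dots,n.
\]
The coupling constraints are $2ky_1-y_2\le k^2$ for $k=1,\dots,n$.

Put $\beta_k:=\min\{x_k,1-x_k\}\in[0,\frac12]$. At the point $(k,k^2-\beta_k)$, the two constraints with index $j$ read $\beta_k-\beta_j\le(j-k)^2$, which is true. So this point belongs to $Y(\bx)$. As $Y(\bx)$ is also bounded, \textbf{A1} holds. Moreover, $R(\bx)=Y(\bx)$ and
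\[
\max_{\by\in R(\bx)}\,(2ky_1-y_2)=k^2+\beta_k.
\]
Thus the coupling constraints hold on $R(\bx)$ exactly when $\bx$ is binary. The feasible leader decisions are therefore the incidence vectors of independent sets.
\end{proof}

\section{Complexity of Bilevel Quadratic Programs}\label{sec:bqp}
The follower sees the leader's decision only through $\bw=\mathbf A_f\bx\in\mathbb R^{m_f}$. We write the feasible set as $Y[\bw]=\{\by:\bH\by\le\br(\bw)\}$, with nonnegativity included and $\br$ affine, and we denote the reaction set by $R[\bw]$. The recession cone of $Y[\bw]$ does not depend on $\bw$, so all these sets are bounded by \textbf{A1}.

Our upper bounds rest on the fact that the relevant responses are affine in $\bw$, even for nonconvex $z_f$. The next lemma is a parametric, two-objective form of the argument that places quadratic programming in $\NP$~\cite{Vavasis}.

\begin{lemma}\label{l:affine}
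Let $P(\bw)=\{\bu:\bH\bu\le\br(\bw)\}$ for any matrix $\bH$ and affine map $\br$, and let $f,g$ be quadratic functions. For each set $S$ of linearly independent rows of $\bH$, one can compute in polynomial time a rational affine map $\bu_S$ so that the following holds. Whenever $P(\bw)$ is nonempty and bounded, some $\bu_S(\bw)$ minimizes $g$ over $\argmin_{P(\bw)}f$.
\end{lemma}
\begin{proof}
Given $S$, let $V:=\ker\bH_S$ and $V_0:=\{\bv\in V:(\nabla^2f)\bv\perp V\}$. Consider the linear system
\begin{equation}\label{e:system}
\bH_S\bu=\br_S(\bw),\qquad \nabla f(\bu)\perp V,\qquad \nabla g(\bu)\perp V_0.
\end{equation}
Its matrix does not depend on $\bw$. If this matrix has full column rank, define $\bu_S(\bw)$ by applying a left inverse to the right-hand side. Otherwise set $\bu_S:=\mathbf 0$.

The minimizers of $g$ over $\argmin_{P(\bw)}f$ form a compact set. Take one of largest norm, $\bu$, and let $S$ be a maximal independent set of rows active at $\bu$. Small moves from $\bu$ along $V$ are feasible, so $\nabla f(\bu)\perp V$. Then $f$ is constant on $\bu+V_0$, so $\nabla g(\bu)\perp V_0$. Hence $\bu$ solves \eqref{e:system}.

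Suppose that $\bu+\bv$ is another solution. Then $\bv\in V_0$ and $(\nabla^2g)\bv\perp V_0$, so both $f$ and $g$ are constant on the line $\bu+\mathbb R\bv$. A small move in one direction of this line increases the norm, a contradiction. The solution is thus unique, and $\bu=\bu_S(\bw)$.
\end{proof}

Apply Lemma~\ref{l:affine} to $Y[\bw]$ with $f=z_f$, and with $g$ equal to $-\ell_2$ or to one of the functions $-\mathbf g_j^\top\by$. Let $\mathcal C$ be the collection of all resulting maps, which we call \textit{candidates}. Each candidate is computed in polynomial time from its name $(S,g)$, and $|\mathcal C|$ is polynomial for fixed $n_f$. By construction:
\begin{itemize}
\item[\textbf{(C)}] If $Y[\bw]\ne\emptyset$, then each of the functions $\ell_2(\by)$ and $\mathbf g_j^\top\by$ attains its maximum over $R[\bw]$ at a point $\eta(\bw)$ with $\eta\in\mathcal C$.
\end{itemize}
For a set $S$ of independent rows of the follower's matrix $\bH$, we also define
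\[
T_S[\bw]:=\{\by\in Y[\bw]:\ \bH_S\by=\br_S(\bw),\ \nabla z_f(\by)\perp\ker\bH_S\}.
\]
These conditions are linear in $(\bw,\by)$. Every optimal response lies in some $T_S[\bw]$, by the choice of $S$ made in the proof above. Furthermore, $z_f$ is constant on $T_S[\bw]$, because
\[
z_f(\by)-z_f(\by')=\tfrac12\big(\nabla z_f(\by)+\nabla z_f(\by')\big)^\top(\by-\by')=0\qquad\forall\,\by,\by'\in T_S[\bw].
\]
So $R[\bw]$ is a union of sets $T_S[\bw]$.

\subsection{Polynomial-Time Solvability}
\begin{theorem}\label{t:poly}
Let $z_l$ be linear and let $n_f$ and $m_f$ be fixed. If $z_f$ is convex or $m_f=1$, then \OBQP{} and \PBQP{} are polynomially solvable.
\end{theorem}
\begin{proof}
For $\eta\in\mathcal C$, let $\Omega_\eta:=\{\bw:\eta(\bw)\in R[\bw]\}$. Suppose that $\mathbb R^{m_f}$ is partitioned into cells so that each $\Omega_\eta$ is a union of cells. For a cell $C$, let $X_C$ be the polytope of all $\bx\in\tilde X$ such that $(\bx,\eta(\mathbf A_f\bx))$ is acceptable whenever $C\subseteq\Omega_\eta$. By \textbf{(C)}, the answer to \PBQP{} is ``yes'' if and only if $\mathbf A_fX_C$ meets $C$ for some cell $C$.

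Assume first that $z_f$ is convex. The optimistic case is~\cite[Theorem 4]{KP}. By the KKT conditions and Carath\'eodory's theorem, $\bw\in\Omega_\eta$ if and only if, for some $S$,
\[
\eta(\bw)\in T_S[\bw]\qquad\text{and}\qquad-(\bH_S\bH_S^\top)^{-1}\bH_S\nabla z_f(\eta(\bw))\ge\mathbf 0.
\]
These are sign conditions on polynomially many affine functions of $\bw$. As in~\cite[Theorem 2]{KP}, we take the relatively open faces of their hyperplane arrangement as cells. They can be listed in polynomial time in fixed dimension~\cite{EOS}, and each gives one linear system.

Now let $m_f=1$, and put $\Omega_S:=\{w:T_S[w]\subseteq R[w]\}$. The subsets $\Omega_\eta$ and $\Omega_S$ of the line are defined by first-order formulas with a bounded number of variables and quadratic polynomials. Quantifier elimination~\cite{BPR} computes them in polynomial time as unions of points and intervals with algebraic endpoints. For \PBQP, take all endpoints and the open intervals between them as cells. The set $\mathbf A_fX_C$ is an interval, found by two linear programs, and we compare it with $C$. For \OBQP, we check in the same way whether, for some $S$, the interval
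\[
\{\mathbf A_f\bx:\ (\bx,\by)\text{ is acceptable for some }\by\in T_S[\mathbf A_f\bx]\}
\]
meets $\Omega_S$.
\end{proof}

\subsection{Upper Complexity Bounds}
We need a standard property of cylindrical algebraic decomposition~\cite[Chapter 11]{BPR}. Fix $k$, and let a nonempty subset of $\mathbb R^k$ be defined by a Boolean combination of sign conditions on finitely many quadratic polynomials, each of encoding length at most $L$. Then this set contains a point with algebraic coordinates of bounded degree and encoding length polynomial in $L$. Signs of quadratic polynomials at this point can be computed in polynomial time.

The bound does not depend on the number of polynomials. Indeed, each projection polynomial arises from boundedly many input polynomials. Each coordinate of a sample point can be taken to be zero, a root of one such polynomial over the preceding coordinates, a root plus or minus one, or the midpoint of two roots.

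\begin{theorem}\label{t:upper}
For arbitrary quadratic objectives, \OBQP{} and \PBQP{} belong
\begin{itemize}
\item[(i)] to $\ER$ if $n_f$ is fixed;
\item[(ii)] to $\ST$ if $m_f$ is fixed;
\item[(iii)] to $\NP$ if both $n_f$ and $m_f$ are fixed, or if $n_f=1$.
\end{itemize}
\end{theorem}
\begin{proof}
Call an acceptable pair $(\bx,\by)$ with $\by\in Y(\bx)$ a \textit{witness} if it passes the following test for every $\eta\in\mathcal C$. If $\by':=\eta(\mathbf A_f\bx)$ belongs to $Y(\bx)$, then
\begin{itemize}
\item[(a)] $z_f(\by')\ge z_f(\by)$, and
\item[(b)] in the pessimistic case only, $z_f(\by')=z_f(\by)$ implies that $(\bx,\by')$ is acceptable.
\end{itemize}
By \textbf{(C)}, conditions (a) say that $\by\in R(\bx)$. Conditions (b) then say that all optimal responses give acceptable pairs. So the answer is ``yes'' exactly when a witness exists. Each test is a Boolean combination of quadratic inequalities, and for fixed $n_f$ there are polynomially many tests. This proves (i).

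For (ii), let $(\bar\bx,\bar\by)$ be a witness and $\bar\bw:=\mathbf A_f\bar\bx$. We claim that $\xi(\bar\bw)$ is a witness for some rational affine map $\xi$ of polynomial encoding length.

In the optimistic case, choose $S$ with $\bar\by\in T_S[\bar\bw]$, so that $T_S[\bar\bw]\subseteq R[\bar\bw]$. Let $P(\bw)$ consist of all $(\bx,\by)$ that satisfy the coupling constraints, $\bx\in\tilde X$, $\mathbf A_f\bx=\bw$, and $\by\in T_S[\bw]$. Every minimizer of $z_l$ over $P(\bar\bw)$ is a witness, and Lemma~\ref{l:affine} with $f=z_l$ and $g=0$ provides $\xi$.

In the pessimistic case, choose candidates $\eta_0$ and $\eta_j$, $j\in J$, whose values at $\bar\bw$ maximize $\ell_2(\by)$ and $\mathbf g_j^\top\by$ over $R[\bar\bw]$. Let
\[
P(\bw):=\{\bx\in\tilde X:\ \mathbf A_f\bx=\bw,\ \ \mathbf a_j^\top\bx+\mathbf g_j^\top\eta_j(\bw)\le h_j\ \ \forall j\in J\}.
\]
We have $\bar\bx\in P(\bar\bw)$. Therefore every minimizer of $\ell_1$ over $P(\bar\bw)$ forms a witness together with $\eta_0(\bar\bw)$. Lemma~\ref{l:affine} again gives the claim.

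The set of all $\bw\in\mathbb R^{m_f}$ for which $\xi(\bw)$ is a witness is thus nonempty. It is defined by quadratic polynomials of polynomial encoding length, possibly exponentially many. For fixed $m_f$, it contains an algebraic point $\bw$ of bounded degree and polynomial encoding length. We guess $\xi$ and $\bw$, quantify universally over the names of the candidates, and evaluate each test in polynomial time. This proves (ii).

If $n_f$ is also fixed, all tests can be evaluated in polynomial time. If $n_f=1$, we first guess one of the nonempty polytopes from the proof of Theorem~\ref{t:one}, on which at most two follower constraints are needed. This proves (iii).
\end{proof}

For a convex follower objective, the certificates of Buchheim~\cite{Buchheim} extend without any bound on the dimensions.

\begin{theorem}\label{t:np}
If $z_f$ is convex, then \OBQP{} belongs to $\NP$. If, in addition, $z_l$ is linear, then \PBQP{} belongs to $\NP$.
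\end{theorem}
\begin{proof}
Guess a set of active follower constraints that carries the KKT multipliers. The condition $\by^*\in R(\bx)$ then becomes a linear system in $\bx$, $\by^*$, and the multipliers. For \OBQP, it remains to decide whether a quadratic function is at most $\alpha$ somewhere on a polyhedron. This problem is in $\NP$~\cite{Vavasis}.

For \PBQP, treat $z_l\le\alpha$ as another coupling constraint. Given one optimal response $\by^*$, the solution set of the convex follower's problem is~\cite{Mangasarian}
\[
R(\bx)=\{\by\in Y(\bx):\ \mathbf Q_f\by=\mathbf Q_f\by^*,\ \mathbf d_f^\top\by=\mathbf d_f^\top\by^*\}=:\{\by:\mathbf M\by\le\mathbf b(\bx,\by^*)\},
\]
with $\mathbf M$ constant and $\mathbf b$ affine. By duality, coupling constraint $j$ holds on $R(\bx)$ if and only if $\mathbf a_j^\top\bx+\boldsymbol\lambda_j^\top\mathbf b(\bx,\by^*)\le h_j$ for some vertex $\boldsymbol\lambda_j$ of $\{\boldsymbol\lambda\ge\mathbf 0:\mathbf M^\top\boldsymbol\lambda=\mathbf g_j\}$. These vertices have polynomial encoding length. After guessing them, we are left with a linear system.
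\end{proof}

\subsection{\textit{NP}-Hardness and $\ST$-Hardness Results}
The reductions in this section store a truth assignment in one real number, as do Sugishita and Carvalho~\cite{Sugishita} with ternary digits. We use the recursion
\begin{equation}\label{e:tent}
t_{j+1}=3|t_j|-2,\qquad j=1,\dots,n,
\end{equation}
and declare the Boolean variable $a_j$ true if $t_j>0$ and false otherwise. Every assignment arises from a sequence with $t_{n+1}=0$ and $\frac13\le|t_j|\le1$ for $j\le n$. To obtain it, set $t_j=\pm(t_{j+1}+2)/3$ for $j=n,\dots,1$ with the required signs. We call this sequence the \textit{code} of the assignment.

We first show that a strictly convex follower can evaluate such recursions exactly. A \textit{circuit} with $N$ gates and input $t\in[-1,1]$ is defined as follows. Let $\varepsilon:=1/(60N)$. Gate $i$ computes a number $L_i$ and outputs $p_i=\max\{L_i,0\}$ and $q_i=\max\{-L_i,0\}$. Here $L_i/\varepsilon$ is an integer combination of $1$, $t$, and the outputs of earlier gates, and the absolute values of its coefficients sum to at most $10$. Substituting $t=s-2$, we regard $L_i$ as an affine function of $\bu=(s,\bp,\bq)$, and we define
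\begin{equation}\label{e:phi}
\Phi(\bu):=(s-3)^2+\sum_{i=1}^N\Big[\big(p_i-q_i-L_i(\bu)\big)^2+2p_iq_i\Big].
\end{equation}
Gate penalties of this type are due to Fearnley et al.~\cite{FGHS}. It is observed in~\cite{Landscape} that their exponentially decreasing gate weights give strict convexity once the inputs are fixed. In \eqref{e:phi}, the gates have equal weights and the signals shrink instead, which keeps the coefficients small.

\begin{lemma}\label{l:circuit}
The function $\Phi$ is strictly convex. For $x\in[1,3]$, let $\bu(x)$ consist of $s=x$ and the outputs of the circuit on input $x-2$. These outputs sum to at most $\frac16$, we have $\Phi(\bu(x))=(x-3)^2$, and
\begin{equation}\label{e:growth}
\Phi(\bu)\ge(x-3)^2+\tfrac12\|\bu-\bu(x)\|^2\qquad\text{whenever } s\le x \text{ and } \bp,\bq\ge\mathbf 0.
\end{equation}
\end{lemma}
\begin{proof}
By induction, the outputs satisfy $p_i+q_i=|L_i|\le10\varepsilon\le1$. Their sum is thus at most $10\varepsilon N=\frac16$. Let $\mathbf W$ be the linear part of $(L_1,\dots,L_N)$. Its rows have norm at most $10\varepsilon$, so $\|\mathbf W\bu\|\le\|\bu\|/6$. The homogeneous quadratic part of $\Phi$ equals
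\[
\|\bu\|^2-2(\bp-\bq)^\top\mathbf W\bu+\|\mathbf W\bu\|^2\ \ge\ \Big(1-\frac{2\sqrt2}{6}\Big)\|\bu\|^2\ \ge\ \tfrac12\|\bu\|^2.
\]
On the convex set in \eqref{e:growth}, we have $(s-3)^2\ge(x-3)^2$ and all brackets in \eqref{e:phi} are nonnegative. They vanish at $\bu(x)$, which is therefore a minimizer. Expanding $\Phi$ at $\bu(x)$ and using first-order optimality gives \eqref{e:growth}.
\end{proof}

The following \textit{decoding gates} $(i,j)$, with $1\le i\le n$ and $0\le j\le i$, implement \eqref{e:tent}. Let $L_{1,0}=\varepsilon$ and $L_{1,1}=\varepsilon t$. For $i\ge2$, let
\[
L_{i,j}=\varepsilon(p_{i-1,j}-q_{i-1,j})\quad(j<i),\qquad
L_{i,i}=\varepsilon(3p_{i-1,i-1}+3q_{i-1,i-1}-2p_{i-1,0}).
\]
On input $t_1=x-2$, induction gives $L_{i,0}=\varepsilon^i$ and $L_{i,j}=\varepsilon^it_j$ for $j\ge1$. Let $\mathbf a(x)$ be the assignment defined by this sequence, and let $\gamma:=\varepsilon^n$. To each literal we attach a variable, namely $\pi(a_j):=p_{n,j}$ and $\pi(\neg a_j):=q_{n,j}$. At $\bu(x)$, we then have:
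\begin{itemize}
\item[\textbf{(D1)}] $p_{n,0}=\gamma$, and $\pi(\lambda)=0$ for every literal $\lambda$ that is false under $\mathbf a(x)$.
\item[\textbf{(D2)}] If $x-2$ is the first term of a code, then $\pi(\lambda)\ge\gamma/3$ for every true literal $\lambda$.
\end{itemize}

\begin{theorem}\label{t:convex}
With $z_l$ linear and $z_f$ convex, \OBQP{} and \PBQP{} are strongly $\NP$-complete for every fixed $m_f\ge1$. Hardness holds with $n_l=m_f=1$, $\mathbf Q_f\succ\mathbf 0$, and no coupling constraints.
\end{theorem}
\begin{proof}
Membership is Theorem~\ref{t:np}. Given a 3-CNF formula in $a_1,\dots,a_n$, take the decoding gates and add, for each clause $C$, the gate
\[
L_C=\varepsilon\Big(p_{n,0}-3\sum_{\lambda\in C}\pi(\lambda)\Big).
\]
The leader chooses $x\in[1,3]$ and minimizes $\sum_Cp_C$, with threshold $0$. The follower controls $\by=(y_0,\bp,\bq)\ge\mathbf 0$ and solves
\[
\min_{\by\ge\mathbf 0}\ \{\Phi(\mathbf 1^\top\by,\bp,\bq):\ \mathbf 1^\top\by\le x\}.
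\]
Assumption \textbf{A1} holds. The map $\by\mapsto(\mathbf 1^\top\by,\bp,\bq)$ is a linear bijection, so the objective is strictly convex. The point $\bu(x)$ corresponds to a feasible $\by$, since $y_0\ge x-\frac16>0$. By Lemma~\ref{l:circuit}, it is the unique response, and the two versions coincide.

If the formula is satisfiable, choose $x$ from the code of a satisfying assignment. By \textbf{(D1)} and \textbf{(D2)}, all $L_C\le0$, and the leader's value is $0$. Otherwise, for every $x$, some clause $C$ is false under $\mathbf a(x)$. By \textbf{(D1)}, $p_C=\varepsilon\gamma>0$.
\end{proof}

A nonconvex follower can also search for a counterexample to the leader's assignment. We use the Motzkin--Straus inequality~\cite{MS} in the following form. Let $\mathbf B$ be the sum of the identity and the adjacency matrix of a graph. If the support of $\bv\ge\mathbf 0$ contains no independent set of size $m$, then
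\begin{equation}\label{e:ms}
(\mathbf 1^\top\bv)^2\le(m-1)\,\bv^\top\mathbf B\bv.
\end{equation}

\begin{theorem}\label{t:sigma}
With $z_l$ linear and $z_f$ an arbitrary quadratic function, \OBQP{} and \PBQP{} are strongly $\ST$-complete for every fixed $m_f\ge1$. Hardness holds with $n_l=m_f=1$ and no coupling constraints.
\end{theorem}
\begin{proof}
Membership is Theorem~\ref{t:upper}. Let $\psi(\mathbf a,\mathbf b)$ be a 3-CNF formula with $m$ clauses. It is $\ST$-complete to decide whether $\psi(\mathbf a,\cdot)$ is unsatisfiable for some $\mathbf a$~\cite{Stockmeyer}.

Form a graph with one vertex $k$ for each occurrence of a literal $\lambda_k$. Join two vertices if they lie in the same clause or carry complementary literals. Let $K$ be the set of occurrences of literals of $\mathbf a$. Given an assignment $\mathbf a$, call $k\in K$ \textit{blocked} if $\lambda_k$ is false. Then $\psi(\mathbf a,\cdot)$ is satisfiable if and only if there is an independent set of $m$ unblocked vertices.

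Let $\Phi$ be built from the decoding gates. The follower controls $\by=(y_0,\bp,\bq,v_0,\bv)\ge\mathbf 0$, where $\bv$ is indexed by the vertices. The only constraint is $\mathbf 1^\top\by\le x$. Put
\[
\bu:=(\mathbf 1^\top\by,\bp,\bq),\qquad \tau:=\mathbf 1^\top\bv,\qquad e:=\tau+v_0-p_{n,0},\qquad \Gamma(\bv):=(m-\tfrac12)\,\bv^\top\mathbf B\bv-\tau^2.
\]
The follower minimizes
\begin{equation}\label{e:sigmaobj}
z(\by):=102\big(\Phi(\bu)+e^2\big)+\Gamma(\bv)+24\sum_{k\in K}\pi(\neg\lambda_k)\,v_k.
\end{equation}
The leader chooses $x\in[1,3]$ and minimizes $\tau$, with threshold $0$. Assumption \textbf{A1} holds.

Any nonnegative $(v_0,\bv)$ with $v_0+\tau=\gamma$ can be combined with $\bu=\bu(x)$, since then $y_0\ge1-\frac16-\gamma>0$. By Lemma~\ref{l:circuit}, the minimum of $z$ over feasible points with $\bv=\mathbf 0$ is therefore $z_0(x):=102(x-3)^2$. We prove two claims.

\textit{Claim 1. If $\psi(\mathbf a(x),\cdot)$ is satisfiable, then $\min_{Y(x)}z<z_0(x)$.}
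Take $\bu=\bu(x)$ and $v_0=0$. Give weight $\gamma/m$ to each of $m$ independent unblocked vertices, and weight zero to the others. Then $e=0$, the last sum in \eqref{e:sigmaobj} vanishes by \textbf{(D1)}, and $\Gamma(\bv)=-\gamma^2/(2m)<0$.

\textit{Claim 2. If $\psi(\mathbf a,\cdot)$ is unsatisfiable and $x-2$ is the first term of the code of $\mathbf a$, then $z(\by)>z_0(x)$ for all feasible $\by$ with $\bv\ne\mathbf 0$.}
Let $\Delta:=\|\bu-\bu(x)\|$. By \eqref{e:growth},
\begin{equation}\label{e:gap}
z(\by)-z_0(x)\ge102\big(\tfrac12\Delta^2+e^2\big)+\Gamma(\bv)+24\sum_{k\in K}\pi(\neg\lambda_k)\,v_k.
\end{equation}
We distinguish two cases.
\begin{itemize}
\item Let $\Delta\le\gamma/6$ and $\tau\le2\gamma$. Write $\tau=\tau'+\tau''$, where $\tau''$ is the weight of the blocked vertices. Since $\mathbf B$ is entrywise nonnegative, \eqref{e:ms} applied to the unblocked part of $\bv$ gives
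\[
\Gamma(\bv)\ge\tfrac12\|\bv\|^2+(\tau')^2-\tau^2\ge\tfrac12\|\bv\|^2-4\gamma\tau''.
\]
For blocked $k$, \textbf{(D2)} gives $\pi(\neg\lambda_k)\ge\gamma/3-\Delta\ge\gamma/6$. So the last term in \eqref{e:gap} is at least $4\gamma\tau''$, and the right-hand side is positive.
\item Let $\Delta>\gamma/6$ or $\tau>2\gamma$. We always have $\tau\le p_{n,0}+|e|\le\gamma+\Delta+|e|$. Under either hypothesis, it follows that $\tau\le7\Delta+2|e|$. The Cauchy--Schwarz inequality yields $\tau^2\le102(\frac12\Delta^2+e^2)$. Since $\Gamma(\bv)>-\tau^2$, the right-hand side of \eqref{e:gap} is again positive.
\end{itemize}

For a ``yes'' instance, Claim~2 gives an $x$ at which all optimal responses have $\tau=0$. For a ``no'' instance, Claim~1 shows that all optimal responses to every $x$ have $\tau>0$. The reduction is thus valid for both versions.
\end{proof}

We next fix both dimensions. The following proof compresses a formula into one concave quadratic inequality, in the spirit of Pardalos and Vavasis~\cite{PV}. The telescoping identity is a variant of the expansion of the square by tent maps~\cite{Yarotsky}. By Theorems~\ref{t:one} and~\ref{t:poly}, neither dimension can be lowered unless $\mathrm P=\NP$.

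\begin{theorem}\label{t:twotwo}
With $z_l$ linear and $z_f$ an arbitrary quadratic function, \OBQP{} and \PBQP{} are strongly $\NP$-complete for all fixed $n_f,m_f\ge2$, even without coupling constraints.
\end{theorem}
\begin{proof}
Membership is Theorem~\ref{t:upper}. Given a 3-CNF formula in $a_1,\dots,a_n$, let the leader control $p_j,q_j,\rho_j\ge0$ for $j=1,\dots,n$. Put $t_j:=p_j-q_j$, $t_{n+1}:=0$, and $\rho_{n+1}:=-\frac13$. Define $\tilde X$ by
\[
p_j+q_j\le1,\qquad t_{j+1}=3(p_j+q_j)-2,\qquad 9\rho_j=\rho_{j+1}+4t_{j+1}+4,\qquad j=1,\dots,n,
\]
and by one inequality per clause. It requires the values of the literals in the clause to sum to at least $\frac13$, where $a_j$ has value $p_j$ and $\neg a_j$ has value $q_j$. Since $|t_j|\le1$, the recursion for $\rho_j$ automatically gives $\rho_j\in[0,1]$ for $j\le n$. So $\tilde X$ is bounded, and it is nonempty because $p_j=q_j=\frac13$ is feasible.

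From $(t_{j+1}+2)^2=9t_j^2+36p_jq_j$, we get $9(\rho_j-t_j^2)=\rho_{j+1}-t_{j+1}^2+36p_jq_j$. Hence
\begin{equation}\label{e:tele}
9^n(\rho_1-t_1^2)=-\tfrac13+36\sum_{j=1}^n9^{n-j}p_jq_j.
\end{equation}
If the formula is satisfiable, let $p_j,q_j$ be the positive and negative parts of the code of a satisfying assignment. This gives a point of $\tilde X$ with $\rho_1<t_1^2$. Now suppose that the formula is unsatisfiable. At any point of $\tilde X$, each clause has a literal of value at least $\frac19$, and two of these literals must be complementary. Thus some $p_jq_j\ge\frac1{81}$, and \eqref{e:tele} gives $\rho_1>t_1^2$.

Let $b_1:=t_1+3\ge2$ and $b_2:=\rho_1+6t_1+9\ge3$, so that $b_2-b_1^2=\rho_1-t_1^2$. The follower solves
\[
\min_{\by\ge\mathbf 0}\ \{-y_1^2+y_1y_2-y_2:\ y_1\le b_1,\ y_2\le b_2\}.
\]
Assumption \textbf{A1} holds. By strict concavity in $y_1$, an optimal response has $y_1\in\{0,b_1\}$. The unique best points in these two cases are $(0,b_2)$ and $(b_1,0)$, with values $-b_2$ and $-b_1^2$. The response is therefore $(b_1,0)$ if $\rho_1<t_1^2$, and $(0,b_2)$ if $\rho_1>t_1^2$. With $z_l=y_2$, the optimal value of either version is $0$ for a satisfiable formula and at least $3$ otherwise.
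\end{proof}

\subsection{$\ER$-Hardness Result}
When $m_f$ is not fixed, the follower can have many local minima, and global optimality of one of them imposes many quadratic inequalities on the leader. Together with addition, convex and concave curved inequalities lead to $\ER$-hardness~\cite{MiltzowS}. We produce both kinds with a polytope whose vertices lie near a saddle surface.

Let $a_k,b_k,c_k$, $k=1,\dots,K$, be affine functions of $\bx$ whose absolute values on $\tilde X$ are at most $\theta:=\frac1{30}$. Put
\[
\sigma_k:=c_k+a_k^2-b_k^2,\qquad \bv_k:=(1+a_k,\ k+b_k,\ k^2+2kb_k+c_k).
\]
Consider the follower's problem
\begin{subequations}\label{e:saddle}
\begin{align}
\min_{\by\ge\mathbf 0}\ \ &z(\by):=(y_1-1)^2-y_2^2+y_3\\
\text{s.t. }\ &y_1\le2,\qquad \tfrac12\le y_2\le K+\tfrac12,\qquad y_3\le(K+1)^2,\label{e:box}\\
&y_3\ge2ky_2-k^2+c_k+\tfrac34\big(|y_1-1-a_k|+|y_2-k-b_k|\big),\quad k=1,\dots,K.\label{e:cone}
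\end{align}
\end{subequations}
Each constraint \eqref{e:cone} is equivalent to four inequalities that are linear in $(\bx,\by)$.

\begin{lemma}\label{l:saddle}
For $\bx\in\tilde X$, the optimal value of \eqref{e:saddle} is $\min_k\sigma_k$, and the optimal solutions are exactly the points $\bv_k$ for which $\sigma_k$ is minimal. If all $a_k$ vanish, the same holds after substituting $y_1=1$, which leaves two follower variables.
\end{lemma}
\begin{proof}
Direct calculation gives $z(\bv_k)=\sigma_k$. The point $\bv_k$ is nonnegative and satisfies \eqref{e:box} and constraint $k$ in \eqref{e:cone}. For $j\ne k$ and $D:=|k-j|\ge1$, constraint $j$ at $\bv_k$ reads
\[
D^2+2(k-j)b_k+c_k-c_j\ge\tfrac34\big(|a_k-a_j|+|k-j+b_k-b_j|\big).
\]
The left side is at least $(1-4\theta)D$ and the right side is at most $(\frac34+3\theta)D$. As $7\theta<\frac14$, the point $\bv_k$ is feasible.

Conversely, let $\by$ be feasible and choose $k\in\{1,\dots,K\}$ with $|y_2-k|\le\frac12$. Put $\delta_1:=y_1-1-a_k$ and $\delta_2:=y_2-k-b_k$. Then
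\[
(y_1-1)^2\ge a_k^2-2\theta|\delta_1|,\qquad (y_2-k)^2=b_k^2+\delta_2(y_2-k+b_k)\le b_k^2+(\tfrac12+\theta)|\delta_2|.
\]
Together with \eqref{e:cone}, this gives
\[
z(\by)\ge(y_1-1)^2-(y_2-k)^2+c_k+\tfrac34(|\delta_1|+|\delta_2|)\ge\sigma_k+\tfrac15(|\delta_1|+|\delta_2|).
\]
So $z(\by)\ge\sigma_k$, and equality forces $\delta_1=\delta_2=0$ and then $\by=\bv_k$. Finally, if all $a_k$ vanish, then every $\bv_k$ has first coordinate $1$.
\end{proof}

The optimistic version needs a hard system of weak inequalities, and the pessimistic version needs one of strict inequalities. We derive them from two $\ER$-complete problems.

The first, ETR-INV~\cite{AAM}, asks whether a system of equations of the forms $\xi=1$, $\xi+\xi'=\xi''$, and $\xi\xi'=1$ has a solution with all variables in $[\frac12,2]$. With a new variable $\zeta\in[0,3]$, the equation $\xi\xi'=1$ can be replaced by $(\xi-\xi')^2=\zeta$ and $(\xi+\xi')^2=\zeta+4$. Hence it is $\ER$-hard to decide whether a system
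\begin{equation}\label{e:squares}
c_k(\bx)-b_k(\bx)^2=0\qquad\forall k,
\end{equation}
with $b_k,c_k$ affine, has a solution in a given box.

The second is the realizability of simple order types~\cite{Mnev,Shor}; see~\cite{Matousek} for a proof. It asks for points in the plane such that every triple has a prescribed nonzero orientation. After scaling and translation, the points lie in $[0,1]^2$. Each orientation condition has the form $AB>CD$, where $A,B,C,D$ are differences of coordinates. With a new variable $\zeta\in[0,2]$, it becomes $AB>\zeta-1>CD$. Since $4AB=(A+B)^2-(A-B)^2$, it is $\ER$-hard to decide whether a system
\begin{equation}\label{e:strict}
c_k(\bx)+a_k(\bx)^2-b_k(\bx)^2>0\qquad\forall k,
\end{equation}
with $a_k,b_k,c_k$ affine, has a solution in a given box.

In both systems, the box lies in the nonnegative orthant and the affine functions are bounded on it by an absolute constant. Replacing $(a_k,b_k,c_k)$ by $(\delta a_k,\delta b_k,\delta^2c_k)$ for a small constant $\delta>0$ preserves the solutions and ensures the bound $\theta$.

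\begin{theorem}\label{t:er}
With $z_l$ linear and $z_f$ an arbitrary quadratic function, \OBQP{} and \PBQP{} are strongly $\ER$-complete for every fixed $n_f\ge3$, even when $\tilde X$ is a box and there are no coupling constraints.
\end{theorem}
\begin{proof}
Membership is Theorem~\ref{t:upper}. Let $\tilde X$ be the box, and use the follower \eqref{e:saddle} with $a_1=b_1=c_1=0$, so that $\sigma_1=0$. Let $z_l=y_2$ and $\alpha=1$. Assumption \textbf{A1} holds, and among the points $\bv_k$ only $\bv_1$ satisfies $y_2\le1$. By Lemma~\ref{l:saddle}, \OBQP{} asks whether some $\bx$ satisfies $\sigma_k\ge0$ for all $k\ge2$. This includes \eqref{e:squares}, with each equation written as two inequalities. Likewise, \PBQP{} asks whether some $\bx$ satisfies $\sigma_k>0$ for all $k\ge2$, which is \eqref{e:strict}.
\end{proof}

\subsection{Quadratic Leader Objectives}
The general BQP model of~\cite{KP} allows any quadratic functions $\ell_1$ and $\ell_2$. For this model, the preceding constructions give a classification with no gap.

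\begin{theorem}\label{t:quad}
Let $\ell_1$ and $\ell_2$ be arbitrary quadratic functions. With a linear or convex follower objective, \OBQP{} is $\NP$-complete, whichever follower dimensions are fixed. The problem \OBQP{} with an arbitrary quadratic follower objective, and the problem \PBQP{} with a linear, convex, or arbitrary quadratic follower objective, are each
\begin{itemize}
\item[(i)] $\NP$-complete if $n_f=1$, or if both $n_f$ and $m_f$ are fixed;
\item[(ii)] $\ER$-complete if $n_f\ge2$ is fixed and $m_f$ is part of the input;
\item[(iii)] $\ST$-complete if $m_f\ge1$ is fixed and $n_f$ is part of the input.
\end{itemize}
\end{theorem}
\begin{proof}
The upper bounds are Theorems~\ref{t:upper} and~\ref{t:np}. In all reductions below, $\alpha=0$. For $\NP$-hardness, take the polytope $\tilde X$ of Theorem~\ref{t:twotwo}, the objective $z_l=\rho_1-t_1^2$, and a trivial follower with $0\le y\le1$.

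For (ii), encode \eqref{e:squares} by $\sigma_k=c_k-b_k^2$ for $k\ge2$, and let $\sigma_1=0$. Use the two-variable form of \eqref{e:saddle} and set $z_l(\bx,\by):=\sum_k\sigma_k(\bx)-Kz(\by)$. At every optimal response, Lemma~\ref{l:saddle} gives
\[
z_l=\sum_k\sigma_k-K\min_k\sigma_k.
\]
This is at most $0$ exactly when all $\sigma_k$ equal $\sigma_1=0$. So both versions are $\ER$-hard. If the follower's objective is replaced by $0$, the pessimistic value $\max_{\by\in Y(\bx)}z_l(\bx,\by)$ is the same number. This covers \PBQP{} with a linear follower objective.

For (iii), the optimistic case is Theorem~\ref{t:sigma}. For the pessimistic case, keep the feasible sets of that theorem, let $z_f=0$, and set $z_l(x,\by):=z_0(x)-z(\by)$ with $z$ from \eqref{e:sigmaobj}. By Claims~1 and~2, some $x$ has $\max_{\by\in Y(x)}z_l(x,\by)\le0$ exactly when $\psi(\mathbf a,\cdot)$ is unsatisfiable for some $\mathbf a$.
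\end{proof}

\section{Conclusion}\label{sec:end}
With a linear leader objective, hardness begins at two follower variables for pessimistic BLPs, at one follower constraint for convex BQPs, and at two variables and two constraints for nonconvex BQPs with both dimensions fixed. For a nonconvex follower, the two dimensions play different roles. Many variables allow a search over Boolean assignments, which leads to $\ST$. Many constraints impose a system of real quadratic inequalities on the leader, which leads to $\ER$.

We have not determined the exact class in one case: a linear leader objective, a nonconvex follower objective, $n_f=2$, and $m_f$ part of the input. This case is strongly $\NP$-hard and lies in $\ER$. With all $a_k=0$, the proof of Theorem~\ref{t:er} shows that it also contains the exact feasibility problem for convex systems $b_k(\bx)^2\le c_k(\bx)$ over a box, with strict inequalities in the pessimistic version. Membership in $\NP$ would therefore give polynomial certificates that a sum of square roots of integers exceeds a given integer, and we know of no such certificates. It would also be useful to extend Table~\ref{tab:main} to convex quadratic leader objectives, which lie between the two settings classified here.

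\end{document}
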